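# The capacity region of multiplexed streaming codes with any number of deadlines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fong, Khisti, Li, Tan, Zhu and Apostolopoulos completed the capacity region for two streams with different deadlines on a burst-erasure channel. We determine the region for any number of streams, each with its own deadline and burst length. Every integer parameter set allowed by the converse is attained exactly, over every finite field. We also determine the region for channels with both burst and isolated erasures when the deadlines are separated, in a range that contains the range of their theorem. Finally, we find the exact region of systematic two-stream codes in the case they left open, and show that it is strictly smaller than the capacity region.

## 1. Model and results

### 1.1 Model

Intervals are sets of integers, and $a^+=\max(a,0)$. Fix a finite field $\mathbb F$, an integer $N\ge1$, and integers $T_j\ge B_j\ge N$ for $j=1,\dots,K$.

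At each time $t\ge0$, stream $j$ produces a message $s_{j,t}\in\mathbb F^{k_j}$. The encoder sends a packet $x_t\in\mathbb F^n$ that is a function of the messages produced up to time $t$. It may be nonlinear and time-varying. Put
$$k=\sum_j k_j,\qquad p=n-k,\qquad R_j=k_j/n,\qquad \rho=1-\sum_jR_j .$$

An erasure set $E$ is *admissible for stream $j$* if it lies in an interval of $B_j$ slots or has at most $N$ elements. A code is *valid* if, for all $j,t$ and all such $E$, the message $s_{j,t}$ is a function of $(x_i: i\le t+T_j,\ i\notin E)$. It is *systematic* if $x_t$ consists of the messages of time $t$ and $p$ parity symbols. The *capacity region* is the closure of the set of rate vectors of valid codes.

The model of [1] is the case $K=2$, $N=1$, $B_1=B_2$.

When all $B_j=B$, validity is equivalent to correctness on the usual sliding-window channel. There, every window of $W>T:=\max_jT_j$ slots contains either one burst of length at most $B$ or at most $N$ erasures. In one direction, every admissible set is contained in a sliding-window pattern. In the other, a decoder that has met all deadlines before time $t$ can recompute $x_{<t-T}$. The remaining erasures up to time $t$ lie in $[t-T,t]$ and form an admissible set, so it also meets the deadlines at time $t$.

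We use two standard operations. Concatenating the packets of two codes adds their vectors $(k_1,\dots,k_K,p)$, so the capacity region is convex. A code over an extension of $\mathbb F$ gives a code over $\mathbb F$ with the same rates. Both operations preserve systematic form.

### 1.2 Best previous results

**One stream.** The capacity is $T/(T+B)$ for $N=1$ [3], and $(T-N+1)/(T-N+1+B)$ in general [4,5,6].

**Two streams, bursts.** For deadlines $T_u<T_v$ and a common burst length $B$, the capacity region is
$$BR_u+(T_u+B-T_v)^+R_v\le T_u\rho,\qquad B(R_u+R_v)\le T_v\rho. \tag{1}$$
This is due to Badr et al. [2] for $T_v\le T_u+B$. For $T_v>T_u+B$ it is the main theorem of [1]. Systematic codes suffice outside the range $T_u+B<T_v<T_u+2B$. Whether they suffice inside it was left open in [1, Remark 2].

**Two streams, burst and isolated erasures.** This extension was proposed in [1]. For $T_v>T_u+B$, Yuan, Tan and Huang [7] gave an inner bound whose nontrivial corner has sum rate
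$$\max\left\{\frac{T_v-2N+2}{T_v-2N+2+B},\ \frac{T_v-B+1}{T_v+1}\right\}. \tag{2}$$

**More deadlines or protection levels.** For arbitrary erasures alone ($N=B$), optimal delay spectra were studied by Facenda et al. [8]. For bursts, we know only of particular families with more than two deadlines, most recently the binary "extended delay profiles" of Wang, Ma, Li and Zhang [9]. Two protection levels with a common deadline were studied in [10].

### 1.3 New results

**Theorem 1 (bursts, all parameters).** *Let $N=1$. For every finite field and all integers $n\ge1$ and $k_1,\dots,k_K\ge0$, a valid code exists if and only if*
$$\sum_{j=1}^K k_j\min\{B_j,\ (T_i+B_j-T_j)^+\}\le T_i\,p\qquad(i=1,\dots,K). \tag{3}$$
*The code can be taken linear, time-invariant and of finite memory. In particular, the capacity region is the set of nonnegative vectors satisfying (3) with $R_j,\rho$ in place of $k_j,p$.*

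For $K=2$ and $B_1=B_2$ this gives (1), now with binary codes for every feasible packet size.

For a three-stream example, take burst length $3$ and deadlines $(5,7,9)$. Then $(k_1,k_2,k_3)=(3,1,2)$ and $n=8$ make all three inequalities tight. This point is a vertex of the region, so it cannot be obtained by time-sharing two-stream codes.

**Theorem 2 (burst and isolated erasures).** *Let all $B_j=B$, let $1\le N\le B\le T_1$, and suppose $T_{j+1}-T_j\ge B-N+1$ for all $j<K$. The capacity region is the set of nonnegative vectors with*
$$B(R_1+\dots+R_i)\le (T_i-N+1)\rho\qquad(i=1,\dots,K). \tag{4}$$

For $K=2$ this settles the whole range considered in [7]. The nontrivial corner is
$$(R_u,R_v)=\frac{(T_u-N+1,\ T_v-T_u)}{T_v-N+1+B}.$$
Its sum rate is the single-stream capacity for deadline $T_v$, which exceeds (2) whenever $1<N<B$. In the example $(N,B,T_u,T_v)=(2,4,6,12)$ of [7], the parameters $(k_u,k_v,p)=(5,5,4)$ improve to $(5,6,4)$.

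**Theorem 3 (systematic codes).** *Consider two streams with $N=1$, common burst length $B\le T_u$, and $T_v=T_u+B+r$, where $0<r<B$. The closure of the set of rate pairs of valid systematic codes is given by (1) together with*
$$\frac{B}{T_u}R_u+\frac{B-r}{T_u+r}(R_v-\rho)\le\rho. \tag{5}$$

The corner of (1) has $(R_u,R_v,\rho)$ proportional to $(T_u,B+r,B)$, so it violates (5). The question in [1, Remark 2] therefore has a negative answer throughout its range, even for nonlinear time-varying codes. Systematic codes for this range were already given in [2]; our claim of novelty in Theorem 3 concerns the converse and its tightness.

## 2. The converse for Theorems 1 and 2

Fix a valid code. Let the messages be independent and uniform, and take entropies to base $|\mathbb F|$.

To average over time, fix a Banach limit $\langle\cdot\rangle$. This is a positive, shift-invariant linear functional on bounded sequences with $\langle1\rangle=1$. It is unaffected by finitely many terms. The averaging variable is always $t$.

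For a set $J$ of streams, let
$$M^J_t=(s_{j,i}:\ j\in J,\ i+T_j\le t)$$
be their messages that are due by time $t$.

**Lemma 4.** *For every $d\ge0$,*
$$\big\langle I(M^J_{t+d};x_t\mid x_{<t})\big\rangle\ \ge\ \kappa:=\sum_{j\in J,\ T_j\le d}k_j .$$

*Proof.* Put $\psi_t=H(M^J_{t+d-1}\mid x_{<t})$. Since $x_{<t}$ determines $M^J_{t-1}$, we have $0\le\psi_t\le dk$.

Consider the messages $s_{j,t+d-T_j}$ with $j\in J$ and $T_j\le d$. They belong to $M^J_{t+d}$ but not to $M^J_{t+d-1}$, and they are produced at time $t$ or later. They are therefore jointly independent of $(M^J_{t+d-1},x_{<t})$. Hence
$$H(M^J_{t+d}\mid x_{<t})\ge\psi_t+\kappa .$$
Also $H(M^J_{t+d}\mid x_{\le t})=\psi_{t+1}$. The mutual information is thus at least $\kappa+\psi_t-\psi_{t+1}$, and averaging proves the lemma. ∎

Taking all streams and $d=\max_jT_j$ gives
$$\langle H(x_t\mid x_{<t})\rangle\ge k. \tag{6}$$

**Proposition 5.** *Every valid code satisfies, for every integer $\theta\ge1$,*
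$$\sum_j k_j\cdot\#\{b\in[1,B_j]:\ T_j\le\theta-1+\max(b,N)\}\ \le\ \theta p. \tag{7}$$

*Proof.* Let $B^*=\max_jB_j$, let $t\ge B^*$, and put $Y=x_{[t,t+\theta)}$. By the chain rule,
$$\theta n\ge H(Y\mid x_{<t-B^*})=H(Y\mid x_{<t})+\sum_{b=1}^{B^*}I(Y;x_{t-b}\mid x_{<t-b}). \tag{8}$$
By (6), the first term on the right has average at least $\theta k$.

Fix $b$, and put $J=\{j:B_j\ge b\}$ and $c=(N-b)^+$. The set
$$[t-b,t)\cup[t+\theta,t+\theta+c)$$
is either a burst of length $b$ or has $N$ elements. It is therefore admissible for every stream in $J$. So $(x_{<t-b},Y)$ determines $M^J_{t+\theta+c-1}$, and
$$I(Y;x_{t-b}\mid x_{<t-b})\ge I(M^J_{t-b+d};x_{t-b}\mid x_{<t-b}),\qquad d=\theta-1+\max(b,N).$$
Average (8) and apply Lemma 4 for each $b$. This gives (7). ∎

For $N=1$, the count in (7) is $\min\{B_j,(\theta+B_j-T_j)^+\}$. Taking $\theta=T_i$ gives (3).

For Theorem 2, take $\theta=T_i-N+1$. The count equals $B$ for every $j\le i$, which gives (4).

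## 3. Achievability in Theorem 1

Assume (3). We construct a code in which each symbol of $s_{j,t}$ can be computed in two ways: from $x_{\le t}$, and from $x_{[t+B_j,\,t+T_j]}$. An interval of $B_j$ slots cannot meet both sets of times, so such a code is valid.

We may assume $k\ge1$, and then (3) gives $p\ge1$. Let
$$\Phi(\theta)=\sum_jk_j\min\{B_j,(\theta+B_j-T_j)^+\}.$$
The $j$th summand vanishes at $0$, is convex for $\theta\le T_j$, and is constant for $\theta\ge T_j$. Thus $\Phi$ is convex between consecutive points of $\{0,T_1,\dots,T_K\}$ and constant after the last one. So (3) implies $\Phi(\theta)\le p\theta$ for all $\theta\ge0$.

Split the streams into $k$ streams of one symbol each, with parameters $(B_m,T_m)$ for $m=1,\dots,k$. Put $d_m=T_m-B_m$ and $\mathcal I_m=[d_m,T_m)$. The inequalities become
$$\sum_m|\mathcal I_m\cap[0,\theta)|\le p\theta\qquad\text{for all }\theta\ge1. \tag{9}$$

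### 3.1 Independent chains

Let $\mathbb F^p[z]$ be the space of polynomials whose coefficients are row vectors in $\mathbb F^p$. Define $\partial f=(f-f(0))/z$.

**Lemma 6.** *Let $(\mathcal I_m)$ be any finite family of finite intervals of nonnegative integers satisfying (9). There are $\mathbb F$-linearly independent polynomials $f_{m,i}\in\mathbb F^p[z]$, one for each pair with $i\in\mathcal I_m$, such that*
$$\deg f_{m,i}\le i,\qquad \partial f_{m,i}=f_{m,i-1}\ \text{ whenever } i-1,\,i\in\mathcal I_m .$$

*Proof.* Ignore empty intervals, and induct on $\sigma=\sum_m\sum_{i\in\mathcal I_m}i$. Let $c_i$ be the number of intervals containing $i$. By (9), $c_0\le p$. If $\sigma=0$, use distinct unit vectors. Now suppose $\sigma>0$.

*Case 1: $c_0=p$.* The intervals $\mathcal I'_m=\{i-1:i\in\mathcal I_m,\ i\ge1\}$ satisfy (9), because
$$c_1+\dots+c_\theta\le p(\theta+1)-p.$$
They have smaller $\sigma$, so induction supplies polynomials $f'_{m,i}$.

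If $\mathcal I_m$ has largest element $h\ge1$, put
$$f_{m,i}=\partial^{\,h-i}(zf'_{m,h-1})\qquad(i\in\mathcal I_m).$$
The degree and chain conditions hold, and $\partial f_{m,i}=f'_{m,i-1}$ for $i\ge1$. If this interval also contains $0$, then $f_{m,0}=f'_{m,0}$. These constants are independent. Extend them to a basis of $\mathbb F^p$, and assign the added vectors to the intervals equal to $\{0\}$.

Apply $\partial$ to any linear relation among the $f_{m,i}$. The coefficients with $i\ge1$ vanish, by independence of the $f'_{m,i-1}$. The other coefficients then vanish by independence of the constants.

*Case 2: $c_0<p$.* Call $\theta\ge1$ *tight* if equality holds in (9). We first find an interval whose largest element $h$ satisfies $h\ge1$ and such that no $\theta\in[1,h]$ is tight.

If nothing is tight, take the largest element of any interval. Otherwise let $h+1$ be the least tight value. Then $h\ge1$, since $c_0<p$. Comparing (9) at $h$, $h+1$ and $h+2$ gives $c_h>p\ge c_{h+1}$. So some interval ends at $h$.

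Call the chosen interval $\mathcal I_m$. Delete $h$ from it, and add a new interval $\{0\}$ to the family. The left side of (9) increases by one for $1\le\theta\le h$ and is otherwise unchanged. So (9) still holds, while $\sigma$ decreases.

Apply induction. Let $g$ be the constant assigned to the new interval, and let $V$ be the span of all the other polynomials. Then $g\notin V$. Put $f=zf_{m,h-1}$ if $h-1\in\mathcal I_m$, and $f=0$ otherwise. At least one of $f$ and $f+g$ lies outside $V$. Take it as $f_{m,h}$, and discard the new interval. Since $\partial g=0$, all the requirements hold. ∎

### 3.2 From chains to a code

Apply Lemma 6 to $\mathcal I_m=[d_m,T_m)$. Define row vectors $a_{m,i}$ by
$$f_{m,T_m-1}=\sum_{l=0}^{T_m-1}a_{m,T_m-1-l}\,z^l .$$
Then $f_{m,i}=\sum_{l=0}^ia_{m,i-l}z^l$ for all $i\in\mathcal I_m$.

Let $D$ be the delay variable. Let $A$ be the $k\times p$ matrix over $\mathbb F[D]$ whose $m$th row is $\sum_{i<T_m}a_{m,i}D^i$. Put
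$$\Delta=\operatorname{diag}(D^{T_1},\dots,D^{T_k}).$$

**Lemma 7.** *There is an $n\times n$ matrix $U$, invertible over $\mathbb F[D]$, such that every entry in row $m$ of $G=[\Delta\ \ A]\,U$ has degree at most $d_m$.*

*Proof.* Let $\Lambda\subseteq\mathbb F[D]^k$ be the module generated by the columns of $[\Delta\ \ A]$. It is free of rank $k$, since $\mathbb F[D]$ is a principal ideal domain and $\Delta$ is nonsingular.

For $y=\sum_ly_lD^l\in\mathbb F[D]^p$ and $i\in\mathcal I_m$, the coefficient of $D^i$ in $(Ay)_m$ is $\sum_{l\le i}a_{m,i-l}y_l$. These linear forms in $y$ are independent, because the $f_{m,i}$ are. Their values can therefore be prescribed arbitrarily.

For a given $m$, prescribe the value $1$ at $(m,d_m)$ and $0$ at every other pair. Then use the columns of $\Delta$ to delete all terms of degree at least $T_{m'}$ from each entry $m'$. This produces $g_m\in\Lambda$ whose $m$th entry is monic of degree $d_m$, and whose other entries $m'$ have degree less than $d_{m'}$.

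We now use the standard reduced-basis argument [11]. For nonzero $v\in\mathbb F[D]^k$, put
$$\delta(v)=\max_m(\deg v_m-d_m).$$
Let $\ell(v)\in\mathbb F^k$ have as its $m$th entry the coefficient of $D^{\delta(v)+d_m}$ in $v_m$. If vectors $v^{(i)}$ have independent $\ell(v^{(i)})$, their leading terms cannot cancel. So for polynomials $c_i$, not all zero, the combination $\sum_i c_iv^{(i)}$ is nonzero and
$$\delta\Big(\sum_ic_iv^{(i)}\Big)=\max_i\big(\deg c_i+\delta(v^{(i)})\big). \tag{10}$$
We have $\delta(g_m)=0$, and $\ell(g_m)$ is the $m$th unit vector. Hence the $g_m$ are independent over $\mathbb F[D]$.

Choose a basis $b_1,\dots,b_k$ of $\Lambda$ minimizing $\sum_i\delta(b_i)$. This is possible because $\delta$ is integer-valued and bounded below. The vectors $\ell(b_i)$ are independent. Indeed, given a nontrivial relation $\sum_i\alpha_i\ell(b_i)=0$, choose $l$ with $\alpha_l\ne0$ and $\delta(b_l)$ maximal. Replacing $b_l$ by
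$$\sum_{i:\,\alpha_i\ne0}\alpha_iD^{\delta(b_l)-\delta(b_i)}b_i$$
gives a basis with a smaller sum.

By (10), each $g_m$ is a combination of only those $b_i$ with $\delta(b_i)\le0$. There are $k$ independent $g_m$, so every $b_i$ has $\delta(b_i)\le0$.

Finally, choose preimages of $b_1,\dots,b_k$ under $[\Delta\ \ A]$, and adjoin a basis of its kernel. Together these form a basis of $\mathbb F[D]^n$. Take them as the columns of $U$. Then $G=[b_1\ \cdots\ b_k\ \ 0]$, as required. ∎

Write the messages and packets as power series $s(D)$ and $x(D)$ of column vectors, and encode by
$$x(D)=U^{-1}\begin{pmatrix}s(D)\\0\end{pmatrix}.$$
Since $U^{-1}$ is a polynomial matrix, this encoder is causal, linear, time-invariant and of finite memory. It satisfies
$$s=[\mathrm{Id}_k\ \ 0]\,Ux,\qquad \Delta s=Gx .$$

The first identity computes $s_{m,t}$ from $x_{\le t}$. In row $m$ of the second, compare coefficients of $D^{t+T_m}$. This computes $s_{m,t}$ from the packets at times in
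$$[t+T_m-d_m,\ t+T_m]=[t+B_m,\ t+T_m].$$
These are the two decoders we wanted, so the code is valid.

The rate inequalities define a rational polytope, in which rational points are dense. The statement about the capacity region follows. This proves Theorem 1. ∎

## 4. Achievability in Theorem 2

### 4.1 Reduction to one block code

Let $R\ne0$ be a vertex of the polytope (4), with support $S$. For nonnegative vectors supported in $S$, the inequalities indexed by $S$ imply $\rho\ge0$, and hence all the other inequalities. So $R$ is a vertex of a polytope in $\mathbb R^S$ defined by nonnegativity and $|S|$ further inequalities. All its coordinates in $S$ are positive, so those $|S|$ inequalities are tight.

The separation hypothesis passes to subsets of the streams. By convexity, it therefore suffices to construct a code with
$$p=B,\qquad k_1=T_1-N+1,\qquad k_j=T_j-T_{j-1}\quad(j\ge2).$$
Put $T=T_K$ and $\beta=B-N+1$. Then
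$$k=T-N+1,\qquad n=T+\beta,\qquad k_j\ge\beta\ \text{ for all }j.$$

We construct a block code with message symbols $s_0,\dots,s_{k-1}$ and code symbols $x_0,\dots,x_{n-1}$, in which $x_t$ depends only on $s_{\le t}$. Put $o_j=T-T_j$, and give stream $j$ the message positions $[o_j,o_j+k_j)$. These intervals partition $[0,k)$. The symbol at position $m=o_j+i$, where $0\le i<k_j$, must be decoded from the unerased positions up to $m+T_j=T+i$.

Diagonal interleaving, as in [1,3], then gives the streaming code. Start one codeword at every integer time $t_0$. Take its symbol $s_m$ from the message of time $t_0+m$, using zero at negative times, and send its symbol $x_l$ in packet $t_0+l$. Each codeword sees an admissible erasure set.

### 4.2 The code

Index rows and columns from $0$. Define two matrices whose nonzero entries are distinct indeterminates.

- $C$ is $T\times k$, and $C_{t,m}\ne0$ exactly when $0\le t-m\le N-1$. Band matrices of this kind appear in the single-stream codes of [5].
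- $P$ is $\beta\times k$. For each $j$ and $0\le i<\beta$, column $o_j+i$ is nonzero exactly in row $i$. All entries of the other columns are nonzero.

The codewords are $x=(Cw,Pw)$, where $w$ ranges over vectors of length $k$. Put $\Gamma=[P\ \ {-\mathrm{Id}_\beta}]$.

**Lemma 8.** *In a large enough finite extension of $\mathbb F$, the indeterminates can be given nonzero values such that:*

*(a) any $\beta$ consecutive columns of $\Gamma$ are independent;*

*(b) if $|E|\le N$, $E$ lies in no interval of $B$ slots, and $x$ vanishes on $[0,T]\setminus E$, then $w=0$.*

*Proof.* There are finitely many conditions. It suffices to show that each follows from the nonvanishing of a determinant that is a nonzero polynomial.

(a) The columns of $\Gamma$ that were prescribed to be multiples of unit vectors form disjoint runs of length $\beta$. Each run lists the unit vectors in order. A window of $\beta$ columns meets these runs in at most a suffix of one and a prefix of another, of total length at most $\beta$. So the unit vectors in the window are distinct. The other columns in the window consist entirely of indeterminates. The determinant is therefore nonzero.

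(b) The map $w\mapsto x_{[0,T]}$ has the rows of $C$, followed by row $0$ of $P$. Its nonzero entries are distinct indeterminates. So it suffices to match all $k$ columns to distinct unerased rows through nonzero entries.

If $|E\cap[0,T)|\le N-1$, choose unerased rows $t_0<\dots<t_{k-1}$ in $[0,T)$. Then $l\le t_l\le l+N-1$, and we match row $t_l$ to column $l$.

Otherwise $E\subseteq[0,T)$ and $|E|=N$. Let $e=\min E$ and $e'=\max E$, so $e'\ge e+B$. Then $e+\beta\le e'-N+1<k$. By (a), some $\mu\in[e,e+\beta)$ has $P_{0,\mu}\ne0$. Match row $T$ to column $\mu$.

Let $t_0<\dots<t_{k-2}$ be the unerased rows in $[0,T)$. The difference $t_l-l$ counts the elements of $E$ below $t_l$.

- If $l<\mu$, then $t_l-l\le N-1$. Otherwise $t_l>e'$ and $l=t_l-N\ge e+\beta>\mu$. Match row $t_l$ to column $l$.
- If $l\ge\mu$, then $t_l>e$, so $1\le t_l-l\le N$. Match row $t_l$ to column $l+1$.

This is the required matching. ∎

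Fix such values. By (a), for each $m\in[0,k)$ there is a vector $h^m$ in the row space of $\Gamma$ with
$$(h^m_m,h^m_{m+1},\dots,h^m_{m+\beta-1})=(1,0,\dots,0).$$
Relate the messages to $w$ by
$$s_m=\sum_{l\le m}h^m_lw_l. \tag{11}$$
This transformation is unit lower triangular. So $w_m$ depends only on $s_{\le m}$, and the encoder is causal. Causal changes of message variables also underlie the superposition code of [1] and the extended profiles of [9].

Put $c=(w,Pw)$. Since $\Gamma c=0$, we also have
$$s_m=-\sum_{l\ge m+\beta}h^m_lc_l. \tag{12}$$

Let $m=o_j+i$ belong to stream $j$. We claim that only indices $l\le k+i$ contribute to (12). Write $h^m=\lambda\Gamma$. If $i<i'<\beta$, then $h^m$ vanishes at column $o_j+i'$, which is a nonzero multiple of the $i'$th unit vector. Hence $\lambda_{i'}=0$, and so $h^m_{k+i'}=0$. This proves the claim.

### 4.3 Decoding

Let $E$ be admissible. By linearity, it suffices to show that $s_m=0$ whenever $x$ vanishes at all unerased positions up to $T+i$.

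If $E$ lies in no interval of $B$ slots, this follows from Lemma 8(b).

Suppose instead that $E\subseteq[a,a+B)$. If $w\ne0$, let $l_0$ and $l_1$ be its first and last nonzero positions. The band structure gives $x_{l_0}\ne0$ and $x_{l_1+N-1}\ne0$. Both positions are below $T$, so both lie in $E$. Thus $w$ is supported in $[a,a+\beta)$.

If $m<a$, then (11) gives $s_m=0$. If $m\ge a$, consider a term of (12) with $m+\beta\le l\le k+i$.

- If $l<k$, then $c_l=w_l=0$, since $l\ge a+\beta$.
- If $l\ge k$, then $c_l=x_{l+N-1}=0$, since $a+B\le l+N-1\le T+i$.

Again $s_m=0$. This proves Theorem 2. ∎

## 5. Proof of Theorem 3

Write $x_t=(u_t,v_t,q_t)$, where $u_t,v_t$ are the two messages and $q_t\in\mathbb F^p$. Put $L=T_u+B$, so that $T_v=L+r$.

### 5.1 Converse

The inequalities (1) follow from Theorem 1. It remains to prove (5).

Use the setting of Section 2, and let $H'$ denote entropy conditioned additionally on the whole $u$-stream. Only finitely many of its messages affect any expression below. Since the code is systematic,
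$$H'(x_t\mid x_{<t})=k_v,\qquad H'(x_t)\le k_v+p. \tag{13}$$
Define
$$\varepsilon(b,\tau)=\big\langle H'(x_t\mid x_{<t-b},\,x_{(t,t+\tau]})\big\rangle,\qquad \eta(b,l)=\big\langle H'(x_{[t+b,t+l)}\mid x_{<t})\big\rangle .$$
Conditioning reduces entropy, so $\varepsilon$ is nondecreasing in $b$ and nonincreasing in $\tau$. The chain rule, applied from the last packet backwards, gives
$$\eta(b,l)=\sum_{i=b}^{l-1}\varepsilon(i,l-1-i). \tag{14}$$

*Step 1: the deadline $T_v$.* Consider the burst $[t,t+B)$. The packets $x_{<t}$ and $x_{[t+B,t+T_v]}$ determine all messages up to time $t$, and hence determine $x_t$. By (13) and shift invariance,
$$\eta(B,T_v+1)=k_v+\eta(B-1,T_v).$$
Also by (13),
$$\eta(B,T_v+1)\le\eta(B,T_v)+k_v+p.$$
Combining these with (14) gives
$$\varepsilon(B-1,T_v-B)=\eta(B-1,T_v)-\eta(B,T_v)\le p. \tag{15}$$

*Step 2: monotonicity.* Put $\varepsilon_i=\varepsilon(i,L-1-i)$ for $0\le i<L$. This sequence is nondecreasing, and its sum is $\eta(0,L)=Lk_v$.

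If $i<B-r$, then $i\le B-1$ and $L-1-i\ge T_u+r=T_v-B$. So (15) gives $\varepsilon_i\le p$. The last $T_u+r$ terms therefore sum to at least $Lk_v-(B-r)p$. The mean of the last $T_u$ terms is at least the mean of the last $T_u+r$. Hence
$$\frac{\eta(B,L)}{T_u}\ge\frac{Lk_v-(B-r)p}{T_u+r}=k_v+\frac{B-r}{T_u+r}(k_v-p). \tag{16}$$

*Step 3: the deadline $T_u$.* Put $Y=x_{[t+B,t+L)}$. The pair $(x_{<t},Y)$ determines $u_{[t,t+B)}$ by validity, and $Y$ contains $u_{[t+B,t+L)}$. These $L$ messages are independent of $x_{<t}$. Thus
$$T_un\ge H(Y\mid x_{<t})\ge Lk_u+H'(Y\mid x_{<t}).$$
Averaging gives
$$\frac{\eta(B,L)}{T_u}\le k_v+p-\frac B{T_u}k_u.$$
Together with (16), this proves (5).

### 5.2 Achievability

In the coordinates $(k_u/p,k_v/p)$, the inequalities (1) and (5) define a pentagon with vertices
$$(0,0),\quad\Big(\frac{T_u}B,0\Big),\quad\Big(\frac{T_u}B,1\Big),\quad Q=\Big(\frac{T_u(T_u+r)}{BL},\ 1+\frac{T_u+r}L\Big),\quad\Big(0,\frac{T_v}B\Big).$$
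Concatenation gives rational convex combinations in these coordinates too, so it suffices to attain the vertices.

We use the following result of Martinian and Sundberg [3], restated in [1]. For $\tau\ge b\ge1$, over any large enough finite field, there is a systematic single-stream code with $\tau$ message symbols and $b$ parity symbols per packet that corrects a burst of length $b$ with delay $\tau$. Call it the $(b,\tau)$ code. These codes attain the nonzero vertices on the axes.

Messages at negative times are zero. When decoding, we measure time from the start of the burst. The burst is then $[0,B)$, and all messages outside it are received directly.

*The vertex $(T_u/B,1)$.* Take $k_u=T_u$ and $k_v=p=B$. Let $\pi_t(u)$ be the parity of the $(B,T_u)$ code, and send
$$q_t=\pi_t(u)+v_{t-L}.$$
For $B\le t<L$, the second term is known. So every erased $u_i$ is decoded by its deadline, which is at most $L-1$. After that, $q_{L+i}$ gives $v_i$.

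*The vertex $Q$.* Take $p=BL$ and $k_u=T_u(T_u+r)$. Split $v=(v',v'')$, where $v'$ has $B(T_u+r)$ symbols and $v''$ has $p$ symbols.

Let $\pi_t(u)$ be the parity of $T_u+r$ copies of the $(B,T_u)$ code. Let $\pi'_t(v')$ be the parity of $B$ copies of the $(B-r,T_u+r)$ code. Their lengths are $B(T_u+r)$ and $B(B-r)$, which add to $p$. Send
$$q_t=\big(\pi_t(u)+v'_{t-L},\ \ \pi'_t(v')\big)+v''_{t-T_v}.$$

For $B\le t<T_v$, the last term is known and can be removed. As before, the first component gives every erased $u_i$ on time. During $[L,T_v)$ it then gives $v'_0,\dots,v'_{r-1}$.

The code protecting $v'$ now faces only the burst $[r,B)$, of length $B-r$. The second component corrects this burst by time
$$B-1+T_u+r=T_v-1.$$
All erased symbols of $u$ and $v'$ are now known, and $q_{T_v+i}$ gives $v''_i$. Every deadline is met. This proves Theorem 3. ∎

## 6. What remains open

Theorem 1 settles the burst channel for all parameters. With a common burst length $B$, Theorems 1 and 2 leave only the case where $1<N<B$ and two distinct deadlines differ by at most $B-N$. Proposition 5 gives an outer bound there, but we do not claim that it is tight.
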